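\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{a4wide}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}_2}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}
\title[Small covers over products of polygons]{Cohomological rigidity and the number of small covers over products of polygons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We encode the factor-compatible small covers over a product of polygons by weighted acyclic digraphs. For polygons with at least six sides, we show that two such manifolds are diffeomorphic exactly when their digraphs are related by three operations, and we determine the growth of the number of diffeomorphism classes. We also solve the cohomological rigidity problem for all small covers over products of polygons with at least four sides. More generally, every isomorphism of mod $2$ cohomology rings between a small cover over a product of flag-no-square polytopes and any other small cover is induced by a diffeomorphism.
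\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Let $P$ be a simple polytope of dimension $n$ with set of facets $\F$. Let $K$ be the simplicial sphere on $\F$ whose simplices are the sets of facets having a common point. A \emph{characteristic matrix} over $P$ is a $\ZZ$-matrix $\Lambda$ with $n$ rows and with columns indexed by $\F$, such that the columns at each vertex of $P$ form a basis. Gluing $2^n$ copies of $P$ according to $\Lambda$ produces a closed manifold $M$, called a \emph{small cover} \cite{DJ}.

The Davis--Januszkiewicz (D-J) class of $M$ is given by the row space $\Theta$ of $\Lambda$. We regard $\Theta$ as a subspace of the space $U$ of linear forms in variables $x_a$, $a\in\F$, and we identify a linear form with its coefficient function on $\F$. An $n$-dimensional subspace $\Theta\subset U$ comes from a small cover if and only if
\begin{equation}\label{eq:ns}
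\text{the support of each nonzero $\theta\in\Theta$ meets every maximal simplex of $K$.}
\end{equation}
Write $\ZZ[K]$ for the Stanley--Reisner ring of $K$.

\begin{theorem}[\cite{DJ}]\label{thm:DJ}
There is an isomorphism of graded rings $H^*(M;\ZZ)\cong\ZZ[K]/(\Theta)$, where each $x_a$ has degree one.
\end{theorem}

The \emph{cohomological rigidity problem} asks for which small covers this ring determines the diffeomorphism type; see the survey \cite{CMS}. Masuda \cite{Ma} found counterexamples over products of two simplices. These are not aspherical, and several families of aspherical small covers are known to be rigid. Kamishima and Masuda \cite{KM} treated cubes, and Cao and L\"u \cite{CL} treated three-dimensional prisms. Buchstaber, Erokhovets, Masuda, Panov and Park \cite{BEMPP} treated right-angled hyperbolic $3$-polytopes, building on work of Fan, Ma and Wang \cite{FMW}. Recently Choi \cite{Ch4,ChP} studied the \emph{factor-compatible} small covers over products of polygons, which are smooth projective varieties. He classified them in dimension four, and showed in every dimension that the ring determines the Hodge numbers. Their rigidity in higher dimensions is left open in \cite[Remark 5.8]{ChP}.

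Our encoding by digraphs uses the observation of \cite{Ch08} that over a cube the condition \eqref{eq:ns} says that a certain digraph is acyclic. There it is used to bound the number of homeomorphism classes from above. Choi, Masuda and Oum \cite{CMO} later turned it into a classification of small covers over cubes. We give a similar classification of factor-compatible small covers over products of polygons.

In Section~\ref{sec:digraph} we give a bijection between factor-compatible small covers and weighted acyclic digraphs. In Section~\ref{sec:rigid} we prove that every cohomology isomorphism from a small cover over a product of flag-no-square polytopes is induced by a diffeomorphism (Theorem~\ref{thm:rigid}). This answers the question of \cite{ChP} in all dimensions, without the hypothesis of factor-compatibility. It also contains the cases of cubes, aspherical prisms and right-angled hyperbolic polytopes, and its proof does not rely on them. In Section~\ref{sec:count} we combine the two results to classify factor-compatible small covers by operations on digraphs, and we count the classes.

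\section{Small covers over products of polygons and acyclic digraphs}\label{sec:digraph}
Let $Q_m$ be the $m$-gon, and let $P=Q_{m_1}\times\dots\times Q_{m_l}$ with all $m_j\ge4$. The facets of $P$ correspond to the sides of the polygons, so $U=U_1\oplus\dots\oplus U_l$. Let $\mathbf 1_j\in U_j$ be the sum of the variables of the $j$-th polygon. Borrowing the term from \cite{Ch4,ChP}, we call $M$ \emph{factor-compatible} if $\mathbf 1_j\in\Theta$ for all $j$. Any small cover over $P$ is a finite free quotient of a product of $l$ orientable surfaces, and this condition says that the group preserves the orientation of each of them.

We refer to the vertices of a polygon as its \emph{corners}. Let $E_j$ be the space of $\ZZ$-valued functions of even weight on the corners of $Q_{m_j}$. Define $\delta\colon U_j\to E_j$ by letting $\delta\theta$ take the value $\theta(a)+\theta(b)$ at the corner between the sides $a$ and $b$. This map is onto, and its kernel is spanned by $\mathbf 1_j$. If $m_j$ is even, let $e_j\in E_j$ be the constant function $1$. Fix a corner $o_j$ of each polygon, and put
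$$E_j^0=\{v\in E_j \mid v(o_j)=0\}\cong\ZZ^{m_j-2}.$$
A \emph{weighted acyclic digraph} is an acyclic digraph on $\{1,\dots,l\}$ with a nonzero vector $v_{ij}\in E_j^0$ attached to each arc $i\to j$. We set $v_{ij}=0$ if $i\ne j$ and there is no such arc.

We use the following form of the bijection for cubes.

\begin{lemma}[\cite{Ch08}]\label{lem:choi}
All principal minors of a square $\ZZ$-matrix are $1$ if and only if the matrix is the sum of the identity and the adjacency matrix of an acyclic digraph.
\end{lemma}

\begin{theorem}\label{thm:bij}
Factor-compatible small covers over $P$ exist only if all $m_j$ are even. In that case their D-J classes are in bijection with the weighted acyclic digraphs, and their number is
$$\sum_{G}\ \prod_{j=1}^l\,(2^{m_j-2}-1)^{\operatorname{indeg}_G(j)},$$
where $G$ runs over the acyclic digraphs on $\{1,\dots,l\}$.
\end{theorem}

\begin{proof}
A subspace $\Theta$ of dimension $2l$ containing all $\mathbf 1_j$ is the same as a subspace $\bar\Theta=\delta\Theta$ of dimension $l$ in $E_1\oplus\dots\oplus E_l$. A vertex of $P$ is a tuple of corners $c=(c_1,\dots,c_l)$. The function $\delta\theta$ vanishes at all $c_j$ if and only if $\theta$, after adding suitable vectors $\mathbf 1_j$, vanishes on the $2l$ sides at these corners. So \eqref{eq:ns} says that evaluation at $c$ is an isomorphism $\bar\Theta\to\ZZ^l$ for every $c$.

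Taking $c=(o_1,\dots,o_l)$, we get a unique basis $v_i=(v_{i1},\dots,v_{il})$ of $\bar\Theta$ with $v_{ii}(o_i)=1$ and $v_{ij}(o_j)=0$ for $i\neq j$. The condition becomes $\det B(c)=1$ for all $c$, where $B(c)=(v_{ij}(c_j))$. If we replace $c_j$ by $o_j$ for all $j$ outside a given set, the determinant turns into the principal minor of $B(c)$ on that set. Hence all principal minors of every $B(c)$ are $1$. In particular $v_{jj}$ is the constant function $1$, and $m_j$ is even.

Draw an arc $i\to j$ when $i\ne j$ and $v_{ij}\neq0$. Suppose this digraph has a directed cycle. Each node $j$ of the cycle has one predecessor $i$ on it, and we can choose $c_j$ with $v_{ij}(c_j)=1$. Then the digraph of $B(c)$ contains the cycle, contrary to Lemma~\ref{lem:choi}. Conversely, for a weighted acyclic digraph put $v_{jj}=e_j$. After ordering the nodes suitably, every $B(c)$ is unitriangular. The formula follows because an arc ending at $j$ has $2^{m_j-2}-1$ possible weights.
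\end{proof}

For $l=2$ this triangular form is \cite[Lemma 6.1]{Ch4}; see also \cite{ChP}. For a product of $l$ hexagons the formula gives the following numbers.
$$
\begin{tabular}{|c|c c c c c}
\hline
$l$ & 1 & 2 & 3 & 4 & $\cdots$\\ \hline
D-J classes & 1 & 31 & 23041 & 365330431 & $\cdots$\\ \hline
\end{tabular}
$$

\section{Cohomological rigidity}\label{sec:rigid}
The polytope $P$ is \emph{flag} if pairwise adjacent vertices of $K$ always span a simplex. It is \emph{flag-no-square} if moreover $K$ has no induced cycle of length four. Examples are the interval, the polygons with at least five sides, and all compact right-angled hyperbolic polytopes. The square is a product of two intervals.

\begin{theorem}\label{thm:rigid}
Let $M$ be a small cover over a product of flag-no-square simple polytopes, and let $M'$ be a small cover over any simple polytope. Then every graded ring isomorphism $H^*(M';\ZZ)\to H^*(M;\ZZ)$ is induced by a diffeomorphism $M\to M'$.
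\end{theorem}

We first show that an isomorphism respects the factors other than intervals. We then realize it on each such factor, and finally deal with the intervals. The ordering given by Theorem~\ref{thm:bij} is not assumed in this section.

\subsection{Algebraic preliminaries}
A factor of $P$ usually carries only part of a row space, so we need a slightly more general setting. A \emph{pair} $(K,\Theta)$ consists of the sphere $K$ of a flag simple polytope and a subspace $\Theta\subset U$ satisfying \eqref{eq:ns}. Let $d$ be the dimension of the polytope, $m=|\F|$ and $r=\dim\Theta\le d$. Put
$$V=U/\Theta,\qquad R=\ZZ[K]/(\Theta),\qquad H=V^*\subset U^*.$$
A \emph{non-edge} is a set of two distinct non-adjacent vertices of $K$. Let $I\subset\Sym^2V$ be the span of the quadrics $q_{ab}=x_ax_b$ over all non-edges $ab$, so that $R=\Sym V/(I)$.

The ring $\ZZ[K]$ is Cohen--Macaulay, so \eqref{eq:ns} implies that a basis of $\Theta$ is a regular sequence on it; see \cite{St}. This has two standard consequences.
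\begin{enumerate}
\item[(F1)] The Hilbert series of $R$ is $h(s)/(1-s)^{d-r}$, where $h(s)=1+(m-d)s+\dots+s^d$ and $h(1)\ne0$. Hence $R$ determines $d$, $r$ and $m$.
\item[(F2)] The minimal free resolution of $\ZZ[K]$ over $\Sym U$ reduces to that of $R$ over $\Sym V$. Hence the $q_{ab}$ form a basis of $I$. The kernel $Z$ of $V\otimes I\to\Sym^3V$ is spanned by the elements $x_c\otimes q_{ab}+x_b\otimes q_{ac}$, where $ab$ and $ac$ are distinct non-edges.
\end{enumerate}
The first sentence of (F2) does not require flagness. It shows that the polytope of a small cover is flag if and only if the cohomology ring has only quadratic relations.

Let $W$ be the right-angled Coxeter group with generators $s_a$, $a\in\F$, in which $s_a$ and $s_b$ commute when $ab$ is an edge. It acts smoothly and properly on the universal orbifold cover $X$ of the polytope. The smooth structure is the standard one, and combinatorial equivalences of polytopes are induced by equivariant diffeomorphisms of these covers \cite{Da}. Let $\{\hat a\}$ be the basis of $U^*$ dual to $\{x_a\}$. The abelianization $W\to U^*$ sends $s_a$ to $\hat a$, and we let $\Gamma$ be the preimage of $H$. Elements of $V$ are thus homomorphisms $\Gamma\to\ZZ$. If $r=d$, then $X/\Gamma$ is the small cover, and this is the identification $V=H^1(X/\Gamma;\ZZ)$ of Theorem~\ref{thm:DJ}.

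An \emph{isomorphism} from a pair $(K',\Theta')$ to $(K,\Theta)$ is a linear isomorphism $\psi\colon V'\to V$ with $\psi(I')=I$. We call it \emph{geometric} if there is a diffeomorphism $f\colon X\to X'$ such that
\begin{equation}\label{eq:geom}
f\Gamma f^{-1}=\Gamma',\qquad v(f\gamma f^{-1})=\psi(v)(\gamma)\quad\text{for all } v\in V',\ \gamma\in\Gamma.
\end{equation}

The first lemma describes the zero divisors of degree one. It is related to the results of Cai and Choi \cite{CC} on torsion in the cohomology of small covers, which also use the operation $Sq^1$.

\begin{lemma}\label{lem:zd}
Let $y,\omega\in U$ satisfy $y(y+\omega)=0$ in $R$. Then $y\equiv\sum_{\theta\in\Theta}y_\theta$ modulo $\Theta$, with $y_\theta\in U$ such that the supports of $y_\theta$ and $y_\theta+\omega+\theta$ are disjoint and are joined by no edge of $K$.
\end{lemma}

\begin{proof}
We use induction on $r$. For $r=0$ it suffices to look at the coefficients of $x_a^2$, and of $x_ax_b$ for edges $ab$.

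Let $\Theta=\Theta_0\oplus\langle\theta\rangle$ and $R_0=\ZZ[K]/(\Theta_0)$. In $R_0$ we have $y(y+\omega)=\theta z$ for some linear form $z$. The derivation $Sq^1$, which squares linear forms, acts on $R_0$. The operator $Sq^1+\omega$ kills $y(y+\omega)$ and sends $\theta z$ to $\theta z(z+\omega+\theta)$. Since $\theta$ is not a zero divisor, $z(z+\omega+\theta)=0$ in $R_0$. It follows that
$$(y+z)(y+z+\omega)=\theta z+\theta z=0$$
in $R_0$. Now apply the induction hypothesis to $(y+z,\omega)$ and to $(z,\omega+\theta)$.
\end{proof}

The next lemma is a special case of \cite{BG}.

\begin{lemma}\label{lem:coord}
If $\Theta=0$ and $\Theta'=0$, every isomorphism of pairs is induced by a simplicial isomorphism $K'\to K$.
\end{lemma}

\begin{proof}
The zeros of $I$ in $U^*$ are the vectors supported on a simplex. Suppose that a subspace consists of zeros, and that $x_a$ and $x_b$ are both nonzero on it. Then it contains a vector on which both are nonzero, so $ab$ is not a non-edge. By flagness, the maximal subspaces of zeros are the coordinate subspaces of the maximal simplices. Their one-dimensional intersections are exactly the coordinate axes.
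\end{proof}

Consider the graph formed by the non-edges. It has no isolated vertex, since a sphere is not a cone. Its components give a decomposition
$$K=K_1*\dots*K_p*(S^0)^{*k},$$
where each $K_i$ has at least three vertices. This corresponds to a decomposition of the polytope into $p$ factors and $k$ intervals. We call the $K_i$ the \emph{large factors}. A flag-no-square sphere of positive dimension consists of a single large factor.

Let $\Theta_i$ be the set of elements of $\Theta$ supported on $K_i$. Then $(K_i,\Theta_i)$ is a pair. Its spaces $V_i$ and $I_i$ are the subspaces of $V$ and $I$ spanned by the vertices and the non-edges of $K_i$. Put $I_*=I_1\oplus\dots\oplus I_p$.

By (F2), all $x_a$ are nonzero in $V$, and $x_b\ne x_c$ if $ab$ and $ac$ are distinct non-edges. We also have
\begin{equation}\label{eq:indep}
x_a\neq x_b\text{ in $V$ for every non-edge $ab$ of a large factor.}
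\end{equation}
Otherwise $x_a+x_b\in\Theta$, so each maximal simplex contains exactly one of $a$ and $b$. Crossing the codimension one face opposite to that vertex exchanges $a$ and $b$. Then all other vertices are adjacent to both, and $\{a,b\}$ is a factor $S^0$.

\begin{lemma}\label{lem:factor}
Let $\psi$ be an isomorphism from $(K',\Theta')$ to $(K,\Theta)$. Then $p=p'$ and $k=k'$. After renumbering, $\psi$ restricts to an isomorphism from $(K_i',\Theta_i')$ to $(K_i,\Theta_i)$ for each $i$.
\end{lemma}

\begin{proof}
We describe the subspaces $I_i$ in terms of $V$ and $I$ alone. By (F2), $I_*$ is the smallest subspace of $I$ with $Z\subset V\otimes I_*$. Consider the endomorphisms $g$ of $I_*$ with $(1\otimes g)Z\subset Z$. The projections to the $I_i$ have this property. We claim that every such $g$ acts on each $I_i$ as a scalar.

For distinct non-edges $ab$ and $ac$ we have $x_c\,g(q_{ab})=x_b\,g(q_{ac})$ in $\Sym V$. So, if $a$ lies on at least two non-edges, there is $y_a\in V$ with $g(q_{ab})=y_ax_b$ for all non-edges $ab$. The non-edges of $K_i$ do not form a star, because the disjoint union of a point and a simplex of positive dimension is not a sphere. Hence $K_i$ has a non-edge $ab$ for which both $y_a$ and $y_b$ are defined. From $y_ax_b=y_bx_a$ and \eqref{eq:indep} we get $g(q_{ab})=\varepsilon q_{ab}$ with $\varepsilon\in\ZZ$. This equation passes to every non-edge sharing a vertex with $ab$, and therefore to all non-edges of $K_i$.

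Thus the $I_i$ are the minimal nonzero images of these endomorphisms. Finally, $V_i$ is the smallest subspace of $V$ with $I_i\subset\Sym^2V_i$, and $k=\dim I/I_*$.
\end{proof}

\subsection{Polygons}
\begin{proposition}\label{prop:polygon}
If $K$ is a cycle of length $m\ge5$, then every isomorphism $\psi$ from a pair $(K',\Theta')$ to $(K,\Theta)$ is geometric.
\end{proposition}

\begin{proof}
By (F1), $K'$ is a cycle of the same length and $r'=r$. The case $r=0$ is Lemma~\ref{lem:coord}.

If $r=2$, then $X/\Gamma$ and $X'/\Gamma'$ are closed surfaces, and $\psi$ is an isometry of their mod $2$ intersection forms. Hence the surfaces are diffeomorphic, and every such isometry is induced by a diffeomorphism. For orientable surfaces this follows from the surjectivity of the maps from the mapping class group to $\Sp_{2g}(\Z)$ and on to $\Sp_{2g}(\ZZ)$ \cite[Chapter 6]{FM}. For non-orientable surfaces it is a theorem of McCarthy and Pinkall \cite{MP}; see also \cite{GP}. We lift the diffeomorphism to $X$.

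Let $r=1$, and let $T$ be the support of the nonzero element of $\Theta$. No two sides outside $T$ are adjacent. The orbifold $X/\Gamma$ is the double of the polygon along the sides in $T$. It is a sphere with holes, with the following singular set.
\begin{itemize}
\item Each corner between two sides $a,b\in T$ gives a cone point of order two. The rotation $s_as_b$ about it has image $c_{ab}=\hat a+\hat b$ in $H$.
\item Each side $u\notin T$, with neighbours $a$ and $b$, gives a mirror boundary circle. The reflection $s_u$ has image $\rho_u=\hat u$. The loop $s_as_b$ parallel to the circle has image $\ell_u=\hat a+\hat b$.
\end{itemize}
The conjugates of these elements generate $\Gamma$. Each side in $T$ occurs twice in the list, so
\begin{equation}\label{eq:sum}
\sum c_{ab}+\sum\ell_u=0.
\end{equation}

The nonzero zeros of $I$ in $H$ are the vectors $c_{ab}$ and $\rho_u$. For such a zero $h$, let $T_h$ be the space of $h'\in H$ with $q(h+h')=q(h)+q(h')$ for all $q\in I$. If $h=c_{ab}$, the equations say that $h'$ is supported on $\{a,b\}$, so $T_h=\langle c_{ab}\rangle$. If $h=\rho_u$, they say that $h'$ is supported on $u$ and its two neighbours, so $T_h=\langle\rho_u,\ell_u\rangle$.

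The dual map $\psi^*\colon H\to H'$ preserves zeros and the spaces $T_h$. It therefore matches the cone points of the two orbifolds, and it matches their mirror circles by a bijection $u\mapsto u'$ with
$$\psi^*\rho_u=\rho_{u'},\qquad \psi^*\ell_u=\ell_{u'}+\varepsilon_u\rho_{u'}.$$
The relation \eqref{eq:sum} for both pairs gives $\sum\varepsilon_u\rho_{u'}=0$, so all $\varepsilon_u$ vanish. Any matching of the cone points and of the boundary circles of two such spheres is realized by an orbifold diffeomorphism. Its lift $f$ satisfies \eqref{eq:geom} on the elements listed above, and hence on all of $\Gamma$.
\end{proof}

\subsection{Flag-no-square polytopes of higher dimension}
For $d=r=3$, the following statement is essentially in \cite{BEMPP}, where moment-angle manifolds are used. Our argument instead computes first-order deformations of $R$. For Stanley--Reisner rings themselves, such computations are due to Altmann and Christophersen \cite{AC}.

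\begin{proposition}\label{prop:fns}
Let $K$ be flag-no-square with $d\ge3$, and let $K'$ consist of a single large factor. Then every isomorphism $\psi$ from $(K',\Theta')$ to $(K,\Theta)$ is induced by a simplicial isomorphism carrying $\Theta'$ to $\Theta$. In particular, it is geometric.
\end{proposition}

\begin{proof}
We write $\st(c)$ for the closed star of a vertex $c$, and also for its vertex set.

\emph{Step 1.} Let $b\ne c$ be vertices. The intersection $\st(b)\cap\st(c)$ is a cone if they are adjacent. Otherwise it is a simplex or is empty, since there are no squares. So $\st(b)\cup\st(c)$ has at most two components, and they are contractible. By Alexander duality its complement in $K$ is connected. Hence the maximal simplices avoiding $b$ and $c$ are connected to each other through faces of codimension one. Moreover, every vertex $v\neq b,c$ lies in one of them. Indeed, the link of $v$ is a flag-no-square sphere of positive dimension, so it is not a union of at most two stars.

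\emph{Step 2.} We claim that if $b\ne c$ and $x_cy=x_bz$ in $R$ with $y,z\in U$, then $y$ agrees with an element of $\Theta$ on $\st(c)\setminus\{b\}$.

Write $x_cy+x_bz=\sum\theta_\alpha u_\alpha$ in $\ZZ[K]$, where the $\theta_\alpha$ are a basis of $\Theta$. Let $\sigma$ be a maximal simplex avoiding $b$ and $c$. On $\sigma$ the $\theta_\alpha$ are independent and $\sum\theta_\alpha u_\alpha=0$. Hence $u_\alpha=\sum_\beta C^\sigma_{\alpha\beta}\theta_\beta$ on $\sigma$, for a unique alternating matrix $C^\sigma$. The elements of $\Theta$ vanishing on a face of codimension one form a space of dimension at most one. So the matrices of two adjacent simplices differ by an alternating matrix of rank at most one, which is zero.

By Step 1, $C^\sigma=C$ is constant. Subtracting $\sum_\beta C_{\alpha\beta}\theta_\beta$ from $u_\alpha$ does not change $\sum\theta_\alpha u_\alpha$, and it leaves forms supported on $\{b,c\}$. Thus $x_c(y+\theta)=x_b(z+\theta')$ in $\ZZ[K]$ for some $\theta,\theta'\in\Theta$. Comparing coefficients proves the claim.

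It follows that $x_bx_c\ne0$ in $R$ for each edge $bc$. Otherwise, take any third vertex $b'$ and apply the claim to $x_cx_b=x_{b'}\cdot0$. Then $x_b$ agrees with some $\theta\in\Theta$ on $\st(c)\setminus\{b'\}$. This $\theta$ is nonzero, but it vanishes on a maximal simplex containing $c$ and avoiding $b,b'$. That contradicts \eqref{eq:ns}.

\emph{Step 3.} Let $\mathcal N$ be the space of linear maps $\varphi\colon I\to V$ such that $\sum y\,\varphi(q)=0$ in $R$ whenever $\sum y\otimes q\in Z$. It depends only on $V$ and $I$. Each $\xi\in U^*$ gives an element
$$\partial_\xi(q_{ab})=\xi(x_a)x_b+\xi(x_b)x_a$$
of $\mathcal N$, and $\xi\mapsto\partial_\xi$ is injective by \eqref{eq:indep}. The same holds for $K'$. We show that for $K$ this map is onto.

Fix $\varphi\in\mathcal N$ and a non-edge $ab$, and let $y\in U$ represent $\varphi(q_{ab})$. Let $\tau$ be the simplex of common neighbours of $a$ and $b$, and let $Y$ be the set of vertices outside $\{a,b\}\cup\tau$. A vertex $c\in Y$ is non-adjacent to one of $a,b$, say to $a$. Then $x_c\varphi(q_{ab})=x_b\varphi(q_{ac})$. By Step 2, $y$ agrees with some $\theta_c\in\Theta$ on $\st(c)\setminus\{a,b\}$.

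Suppose that $c,c'\in Y$ are adjacent. The link of $cc'$ is a sphere containing at most one of $a,b$, so some maximal simplex contains $cc'$ and avoids $a,b$. Hence $\theta_c=\theta_{c'}$. The full subcomplex on $\{a,b\}\cup\tau$ is contractible or consists of two points, so $Y$ spans a connected subcomplex. Also, each $v\in\tau$ has a neighbour in $Y$, because $\{a,b\}*(\tau\setminus v)$ is not a sphere of positive dimension. Therefore $y$ agrees with a single element of $\Theta$ outside $\{a,b\}$, and
$$\varphi(q_{ab})=\xi_{ab}\,x_b+\xi_{ba}\,x_a\quad\text{for some }\xi_{ab},\xi_{ba}\in\ZZ.$$
For distinct non-edges $ab$ and $ac$, the defining condition of $\mathcal N$ now reads $(\xi_{ab}+\xi_{ac})x_bx_c=0$. So $\xi_{ab}=\xi_{ac}$ when $bc$ is an edge. The vertices outside $\st(a)$ span a connected subcomplex, and hence $\xi_{ab}$ depends only on $a$. This means that $\varphi=\partial_\xi$ for some $\xi$.

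\emph{Step 4.} Identify $V'$ with $V$ by $\psi$. Since $m'=m$ by (F1), both $U'^*$ and $U^*$ map isomorphically onto $\mathcal N$. On $V^*$ the two maps agree, because there $\partial_\xi$ is the directional derivative on $\Sym^2V$. Dualizing, we may identify $U'$ with $U$, compatibly with the projections to $V$. In particular $\Theta'=\Theta$.

Let $J$ and $J'$ be the two Stanley--Reisner ideals in $\Sym U$. The quadric $q_{ab}$ has the lift $x_ax_b$ in $J$ and a unique lift $x_ax_b+w_{ab}$ in $J'$. Here $w_{ab}\in\Theta\cdot U$, and by our identification all directional derivatives of $w_{ab}$ lie in $\Theta$. Hence $w_{ab}\in\Sym^2\Theta$.

After exchanging $a$ and $b$ if necessary, there is another non-edge $ac$. The cubic $x_cw_{ab}+x_bw_{ac}$ then lies in $J'\cap(\Theta)^2$. This ideal equals $(\Theta)^2J'$, because $\ZZ[K']$ is free over $\Sym\Theta$, and so it has no nonzero cubics. Thus $x_b$ divides $w_{ab}\in\Sym^2\Theta$. Since $x_b\notin\Theta$, we get $w_{ab}=0$. Therefore $J=J'$, and Lemma~\ref{lem:coord} completes the proof.
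\end{proof}

\subsection{Intervals and the proof of rigidity}
\begin{proof}[Proof of Theorem~\ref{thm:rigid}]
The polytope of $M'$ is flag by the remark after (F2). The given ring isomorphism is thus an isomorphism of pairs $\psi$, and we must show that it is geometric. By Lemma~\ref{lem:factor} and Propositions~\ref{prop:polygon} and~\ref{prop:fns}, its restrictions to the large factors are realized by diffeomorphisms $f_i\colon X_i\to X_i'$. We have
$$X=\R^k\times X_1\times\dots\times X_p,\qquad W=D_\infty^k\times W_1\times\dots\times W_p,$$
and similarly for $M'$. The projection of $\Gamma$ to $W_i$ lies in $\Gamma_i$.

Let the two generators of $D_\infty$ act on $\R$ by $t\mapsto-t$ and $t\mapsto2-t$. For the $i$-th interval, let $\alpha_i,\beta_i\in V$ be the corresponding variables, and put $\chi_i=\alpha_i+\beta_i$ and $q_i=\alpha_i\beta_i$. For $\chi,y\in V$, we say that a smooth function $g$ on $X$ has \emph{type} $(\chi,y)$ if
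$$g\circ\gamma=(-1)^{\chi(\gamma)}g+2c(\gamma)\quad\text{for all }\gamma\in\Gamma,$$
with integers $c(\gamma)\equiv y(\gamma)\pmod 2$. For fixed $\chi$, adding functions adds the classes $y$. The coordinate $t_i$ has type $(\chi_i,\beta_i)$, and the constant $1$ has type $(\chi,\chi)$ for every $\chi$.

Fix the $j$-th interval of $M'$, and put $\chi=\psi(\chi'_j)$ and $y=\psi(\beta'_j)$. Then $y(y+\chi)=\psi(q_j')\in I$. Choose a representative $\omega\in U$ of $\chi$ and apply Lemma~\ref{lem:zd}. Let $Y$ and $Y'$ be the supports of a summand $y_\theta$ and of $y_\theta+\omega+\theta$. If one of them is empty, then $y_\theta$ equals $0$ or $\chi$ in $V$. Otherwise every vertex of $Y$ forms a non-edge with every vertex of $Y'$, so $Y\cup Y'$ lies in a single factor. There are two cases.
\begin{itemize}
\item The factor is the $i$-th interval. Then $\chi_i=\chi$, and $y_\theta$ equals $\beta_i$ or $\beta_i+\chi$.
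\item The factor is $K_i$. Then $y_\theta(y_\theta+\chi)\in I_i$. Let $s_a\in W_i$ act on $\R$ by $t\mapsto2-t$ if $a\in Y$, by $t\mapsto-t$ if $a\in Y'$, and trivially otherwise. This defines an affine action of $W_i$, since no edge joins $Y$ to $Y'$. As $W_i$ acts properly on $X_i$, a partition of unity gives a smooth equivariant function $X_i\to\R$. It has type $(\chi,y_\theta)$.
\end{itemize}
Adding the summands, we obtain
$$\psi(\beta_j')=\sum_{i}a_{ji}\beta_i+y_j,\qquad a_{ji}=0\ \text{ unless }\ \chi_i=\psi(\chi'_j).$$
Here $y_j(y_j+\chi)\in I_*$, and there is a function $g_j$ of type $(\chi,y_j)$ which depends only on $z\in X_1\times\dots\times X_p$.

The map $y\mapsto y(y+\chi)$ is additive, so $\psi(q'_j)\equiv\sum_ia_{ji}q_i$ modulo $I_*$. Since $\psi$ induces an isomorphism $I'/I'_*\to I/I_*$, the matrix $(a_{ji})$ is invertible over $\ZZ$. It splits into blocks according to the value of $\chi$, and these blocks must be square and invertible. Reduction $GL_s(\Z)\to GL_s(\ZZ)$ is onto for every $s$, so we can lift $(a_{ji})$ to a matrix $A\in GL_k(\Z)$ with the same block structure. Define a diffeomorphism $f\colon X\to X'$ by
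$$f(t,z)=\bigl(At+g(z),\,f_1(z_1),\dots,f_p(z_p)\bigr),\qquad g=(g_1,\dots,g_k).$$
Its $j$-th real coordinate has type $(\psi(\chi_j'),\psi(\beta_j'))$. Hence, for $\gamma\in\Gamma$, we have $f\gamma f^{-1}\in W'$ and $x'_a(f\gamma f^{-1})=\psi(x'_a)(\gamma)$ for all vertices $a$ of $K'$. In particular $\Theta'$ vanishes on $f\gamma f^{-1}$, and so $f\Gamma f^{-1}\subset\Gamma'$.

It remains to prove equality. The commutator subgroup of $W$ is $N=4\Z^k\times N_1\times\dots\times N_p$, where $N_i=[W_i,W_i]$, and $\Gamma/N=H$. Conjugation by $f$ sends $N$ into $N'$ and induces the bijection $\psi^*\colon H\to H'$. It maps $4\Z^k$ onto $4\Z^k$, because $A\in GL_k(\Z)$. Moreover $f_iN_if_i^{-1}=N_i'$ by \eqref{eq:geom}. Thus $fNf^{-1}=N'$ and $f\Gamma f^{-1}=\Gamma'$.

So $f$ descends to a diffeomorphism $M\to M'$ inducing $\psi$ in degree one. The rings are generated in degree one, and the theorem follows.
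\end{proof}

It is asked in \cite{CMO} whether the cancellation property of small covers over cubes extends to other real toric manifolds. The counting argument of Lov\'asz \cite{Lo} gives an answer for our class.

\begin{corollary}
Let $M$ and $M'$ be as in Theorem~\ref{thm:rigid}. If $M\times L$ and $M'\times L$ are homotopy equivalent for some closed connected manifold $L$, then $M$ and $M'$ are diffeomorphic.
\end{corollary}

\begin{proof}
For finite connected graded commutative $\ZZ$-algebras we have $\Hom(R\otimes C,B)=\Hom(R,B)\times\Hom(C,B)$, and the last set is nonempty. So the cohomology rings $R$ and $R'$ of $M$ and $M'$ have equally many homomorphisms to each $B$. By induction on $|B|$, they have equally many surjections onto each $B$. Taking $B=R$ and $B=R'$ gives $R\cong R'$.
\end{proof}

\begin{remark}
We do not settle the problem for all aspherical small covers. The proof shows that it would be enough to prove that all isomorphisms between pairs with a single large factor are geometric. We have not treated large factors containing a square, nor non-flag polytopes such as products with a triangle.
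\end{remark}

\section{Counting diffeomorphism classes}\label{sec:count}
We return to $P=Q_{m_1}\times\dots\times Q_{m_l}$, now with all $m_j\ge6$ even. The dot product induces a symplectic form on $E_j/\langle e_j\rangle\cong E_j^0$. A \emph{sink} is a node with no outgoing arc. Consider the following operations on weighted acyclic digraphs, written in terms of the rows $v_i$ of Theorem~\ref{thm:bij}.
\begin{enumerate}
\item Relabel the nodes by a permutation preserving the numbers $m_j$.
\item For a node $j$, apply one permutation of the corners of $Q_{m_j}$ to all $v_{ij}$. Then add the row $v_j$ to each row $v_i$, $i\ne j$, which now has $v_{ij}(o_j)=1$.
\item For a sink $j$, apply one symplectic automorphism of $E_j^0$ to all $v_{ij}$ with $i\ne j$.
\end{enumerate}
The second half of (2) restores the normalization of the basis of $\bar\Theta$. It plays the role of local complementation in \cite{CMO}.

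\begin{theorem}\label{thm:class}
For two factor-compatible small covers over $P$, the following are equivalent.
\begin{enumerate}
\item[(a)] They are diffeomorphic.
\item[(b)] Their mod $2$ cohomology rings are isomorphic as graded rings.
\item[(c)] Their weighted acyclic digraphs are related by a sequence of the operations {\rm(1)--(3)}.
\end{enumerate}
\end{theorem}

\begin{proof}
Theorem~\ref{thm:rigid} gives the equivalence of (a) and (b). We have $V=(\bigoplus E_j)/\bar\Theta$. Evaluation at the corners $o_i$ shows that a nonzero element of $\bar\Theta\cap E_j$ must be $v_j$, and $v_j$ lies in $E_j$ exactly when $j$ is a sink. So $r_j=1$ and $V_j=E_j$ if $j$ is not a sink, while $r_j=2$ and $V_j=E_j/\langle e_j\rangle$ if $j$ is a sink.

Let $j$ be a non-sink. Evaluation at the vectors $c_{ab}$ in the proof of Proposition~\ref{prop:polygon} maps $\Sym^2V_j/I_j$ onto the space of functions on the corners, since $x_ax_b$ is nonzero only at $c_{ab}$. Both spaces have dimension $m_j$ by (F1). Hence this map is an isomorphism, and the product of two elements of $E_j$ is their pointwise product. So every permutation of the corners is an isomorphism of the $j$-th pair, and by that proof there are no others.

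For a sink we also divide by $e_jE_j=E_j$, and the product becomes the dot product. The isomorphisms of the $j$-th pair are then the symplectic maps.

By Lemma~\ref{lem:factor} and (F1), a ring isomorphism consists of a relabelling that preserves the $m_j$ and the sinks, together with isomorphisms of the individual pairs. Conversely, such data define a ring isomorphism if and only if they match the kernels of the two maps $\bigoplus V_j\to V$. This kernel is $\bar\Theta$ modulo the vectors $e_j$ of the sinks. Changing it at one node and normalizing its basis is operation (2) at a non-sink, and operation (3) at a sink. At a sink, (2) is a special case of (3). Hence (b) and (c) are equivalent.
\end{proof}

\begin{theorem}
Let $m\ge6$ be even, and put $q=2^{m-2}$. Let $D_l(m)$ be the number of diffeomorphism classes of factor-compatible small covers over a product of $l$ copies of $Q_m$. Then
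$$\frac{(q-1)^{l-1}\,q^{(l-1)(l-2)/2}}{(m!)^{l-1}\,|\Sp_{m-2}(\ZZ)|}\ \le\ D_l(m)\ \le\ q^{l(l-1)/2}.$$
In particular, $\log_2D_l(m)=\frac{m-2}{2}\,l^2+O(l)$ for fixed $m$.
\end{theorem}

\begin{proof}
After relabelling, every arc goes from a smaller node to a larger one. This gives the upper bound.

An acyclic digraph has at most one directed path through all its nodes. So there are
$$l!\,(q-1)^{l-1}q^{(l-1)(l-2)/2}$$
weighted acyclic digraphs with such a path. Each has exactly one sink. By the description of ring isomorphisms in the previous proof, its class has at most $l!\,(m!)^{l-1}|\Sp_{m-2}(\ZZ)|$ members. This gives the lower bound.
\end{proof}

\begin{example}
For $l=2$, the symplectic group is transitive on nonzero vectors. Hence $D_2(m)=2$, in agreement with \cite{Ch4}.

For $l=3$, there is one class with three sinks, and there are two classes with two sinks. Suppose that $3$ is the only sink. If no arc joins $1$ and $2$, then $v_{13}$ and $v_{23}$ are nonzero. They are equal, or distinct and orthogonal, or not orthogonal. By Witt's theorem this gives three classes.

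Otherwise we may assume that $v_{12}\neq0$ and $v_{23}\ne0$. The weight $w$ of $v_{12}$ is one of $2,4,\dots,m-2$. The stabilizer of $v_{23}$ has four orbits on the possible vectors $v_{13}$. The only further identification is $(w,v_{13})\sim(m-w,v_{13}+v_{23})$. This involution has two fixed points if $4\mid m$, and none otherwise. We get $m-1$ or $m-2$ classes respectively. Altogether, $D_3(m)=m+5$ if $4\mid m$, and $D_3(m)=m+4$ otherwise.
\end{example}
$$
\begin{tabular}{|c|c c c c c c}
\hline
$m$ & 6 & 8 & 10 & 12 & 14 & $\cdots$\\ \hline
$D_3(m)$ & 10 & 13 & 14 & 17 & 18 & $\cdots$\\ \hline
\end{tabular}
$$

\end{document}
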